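\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\sml}{\mathrm{sml}}
\newcommand{\unf}{\mathrm{unf}}

\begin{document}
\title[An asymptotic formula for normal covering numbers]{An asymptotic formula for the normal covering numbers of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
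Let $\gamma(G)$ be the least number of conjugacy classes of proper subgroups needed to cover $G$. We prove an asymptotic formula for $\gamma(S_n)$ and $\gamma(A_n)$, with no restriction on the factorisation of $n$. To within $\eps n$, each is the minimum of finitely many explicit linear forms in $n$ and $\phi(n)$, and the forms depend only on the small prime powers dividing $n$. Almost minimal coverings can always be built from boundedly many arithmetic progressions. We deduce that $\gamma(S_n)/n$ and $\gamma(A_n)/n$ have limiting distributions. For $n$ without small prime divisors we obtain $\gamma(S_n)\sim\phi(n)/2+\kappa(n-\phi(n))$, where $\kappa$ is a constant with $3/20\leq\kappa\leq1/5$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{normal covering} of a finite non-cyclic group $G$ is a conjugation-invariant family of proper subgroups with union $G$. A set of proper subgroups whose conjugates form such a family is a \emph{basic set}, and its members are \emph{components}. The least size of a basic set is the \emph{normal covering number} $\gamma(G)$. Throughout, $G$ is $S_n$ or $A_n$ with $n\geq5$.

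Bubboloni and Praeger \cite{BP} showed that $\gamma(G)$ lies between constant multiples of $\phi(n)$ and of $n$, and that it is sensitive to the factorisation of $n$. The central problem since then has been to describe this dependence. With Spiga they proved a linear lower bound \cite{BPS1} and conjectured a formula in terms of the two smallest prime divisors of $n$ \cite{BPS2}. A construction of Mar\'oti disproved the formula for $S_n$ \cite{BPS3}.

The closest work to ours is that of Eberhard and Mellon \cite{EM}. They related $\gamma(G)$ to sum-free and cube-free sets of integers and found five of the eight upper and lower limits of $\gamma(G)/n$ over even and odd $n$. They also obtained sharp estimates in special degrees, for instance for $S_n$ with $6\mid n$ and for $A_n$ with $n$ free of small primes. For $S_n$ with $n$ odd their general bounds leave the range from $n/12$ to $n/2$, and for $A_n$ with $n$ even the range from $n/18$ to $n/4$.

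Here we give an asymptotic formula which holds for both groups in all degrees.

\subsection{A consequence for polynomials}
Consider the polynomials over $\Z$ which have Galois group $G$, no rational root, and a root modulo all but finitely many primes. By the Chebotarev density theorem, the last two conditions say that the stabilisers of the roots form a normal covering of $G$ (see \cite{BB}). Since $G$ is a Galois group over $\mathbb Q$, the least number of irreducible factors of such a polynomial is $\gamma(G)$. Our formula therefore applies to this number too.

\subsection{Main results}
Call an integer $m$ \emph{critical} if $G=S_n$ and $n-m$ is odd, or if $G=A_n$ and $n-m$ is even. Since $A_n$ may be used as a component for $S_n$, the permutations that matter are those with a critical number of cycles. Note that $2$ is critical for $S_n$ with $n$ odd and for $A_n$ with $n$ even. We put
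\[
V=\begin{cases}\{1\leq k<n:\ (k,n)>1\}&\text{if $2$ is critical,}\\
\{1,\dots,n-1\}&\text{otherwise.}\end{cases}
\]
For a tuple $x=(x_1,\dots,x_m)$ and $J\subseteq[m]=\{1,\dots,m\}$, write $x_J=\sum_{j\in J}x_j$.

A \emph{pattern of level $M$} is a subset $A$ of $\R\times\Z/M\Z$ which is a union of \emph{cells}
\[
\left(\tfrac iM,\tfrac{i+1}M\right)\times\{a\},\qquad 1\leq i\leq M-2,\quad a\in\Z/M\Z .
\]
It is \emph{admissible} for $G$ if the following two conditions hold.
\begin{itemize}
\item[(P1)] $A$ is invariant under $(t,a)\mapsto(1-t,n-a)$.
\item[(P2)] If $m\geq3$ is critical and $(t_1,a_1),\dots,(t_m,a_m)$ have sum $(1,n)$, with $\gcd(a_1,\dots,a_m,M)=1$, then $(t_J,a_J)\notin A$ for some $\varnothing\ne J\subsetneq[m]$.
\end{itemize}
Condition (P2) is automatic for $m>M$, so admissibility is decided by finitely many systems of linear inequalities. Put $n_M=(n,M)$. Let $|A|$ be the number of cells of $A$, and $|A^\times|$ the number of those with $(a,n_M)=1$. Define
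\[
\alpha(A)=\frac{|A|}{M^2},\qquad
\beta(A)=\begin{cases}\dfrac{n_M}{\phi(n_M)}\cdot\dfrac{|A^\times|}{M^2}&\text{if $2$ is critical,}\\[2mm] 0&\text{otherwise,}\end{cases}
\]
and, with $A$ ranging over the admissible patterns of level $M$,
\[
\gamma_M(G)=\min_A\frac{(1-\alpha(A))\,n+\beta(A)\,\phi(n)}2,\qquad
\gamma^*(G)=\inf_M\gamma_M(G).
\]
For even $M$, the finite list of linear forms in this minimum depends on $n$ only through $(n,M)$; see Lemma~\ref{refine}.

\begin{thmA}
Let $G=S_n$ or $A_n$.
\begin{description}
\item[(a)] $\gamma(G)\sim\gamma^*(G)$ as $n\to\infty$.
\item[(b)] For every $\eps>0$ there is an $M$, independent of $n$, such that
\[
0\leq\gamma_M(G)-\gamma^*(G)\leq\eps n\qquad\text{for all }n\geq5.
\]
\end{description}
\end{thmA}

The formula comes from a description of almost minimal coverings. For a pattern $A$ let
\[
X_A=\{1\leq k<n:\ (k/n,\ k\bmod M)\in A\},
\]
a union of at most $M^2$ arithmetic progressions. For $X\subseteq[n-1]$ let $\delta(X)$ consist of the subgroups
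\[
(S_k\times S_{n-k})\cap G\quad(1\leq k\leq n/2,\ k\notin X\cap V),\qquad
(S_p\wr S_{n/p})\cap G\quad(p\mid n,\ p\text{ prime}),
\]
together with $A_n$ if $G=S_n$. If $n$ is prime, the wreath product is replaced by $AGL_1(n)$.

\begin{thmB}
For every $\eps>0$ there is an $M$ such that, for all large $n$, the group $G$ has a basic set $\delta(X_A)$ of size at most $(1+\eps)\gamma(G)$, where $A$ is an admissible pattern of level $M$.
\end{thmB}

Thus the large prime divisors of $n$ affect $\gamma(G)/n$, asymptotically, only through the single number $\phi(n)/n$.

\begin{corC}
Let $G_n=S_n$ for all $n$, or $G_n=A_n$ for all $n$.
\begin{description}
\item[(a)] For every $\eps>0$ there is an $M$ such that $|\gamma(G_n)/n-\gamma(G_{n'})/n'|\leq\eps$ whenever $n,n'\geq M$, $(n,M)=(n',M)$ and $|\phi(n)/n-\phi(n')/n'|\leq1/M$. The last condition may be omitted if $2$ is not critical.
\item[(b)] For fixed $n$, we have $\gamma(G_{np})/p\to\gamma^*(G_n)$ as $p\to\infty$ through the primes.
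\item[(c)] The sequence $\gamma(G_n)/n$ has a limiting distribution, and hence a mean value.
\item[(d)] Every number in $[1/6,1/2]$ is a limit point of $\gamma(S_n)/n$.
\end{description}
\end{corC}

When there are no small primes, a single linear form survives. Part (c) below answers a question raised in \cite{BP}.

\begin{thmD}
\begin{description}
\item[(a)] There is a constant $\kappa$, with $3/20\leq\kappa\leq1/5$, such that
\[
\gamma(S_n)=\frac{\phi(n)}2+\kappa\,(n-\phi(n))+o(n)
\]
as the least prime divisor of $n$ tends to infinity.
\item[(b)] For all odd $n$ we have $\gamma(S_n)\leq n/5+3\phi(n)/10+n^{o(1)}$.
\item[(c)] The set of $n$ with $\gamma(S_n)<\gamma(A_n)$ has positive lower density.
\end{description}
\end{thmD}

The passage from coverings to sets of integers extends that of \cite{EM} from three or four cycles to any number. We then use the arithmetic regularity lemma of Green and Tao \cite{GT1}. The idea of comparing extremal problems for different moduli through a bounded model goes back to Croot \cite{Cr}. Candela and Sisask \cite{CS} carried it out with nilsequences for moduli without small prime factors. In our problem the modulus is arbitrary, and the model must respect the order of the integers, the symmetry $k\mapsto n-k$ and two coprimality conditions. Sections~\ref{s:periodic} and~\ref{s:lower} deal with these requirements.

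Theorem A is a variational formula and not a closed one. We give no explicit bound for $M$ in terms of $\eps$, and we do not know whether $\kappa=1/5$.

\section{Number theoretic preliminaries}

We write $\nu(n)$ for the number of prime divisors of $n$, so that $2^{\nu(n)}=n^{o(1)}$, and $\E$ for an average.

\begin{lemma}\label{sieve}
Consider the integers congruent to $a$ modulo $M$ in an interval of length $y$. If $(a,n_M)>1$, none of them is coprime to $n$. Otherwise the number coprime to $n$ is
\[
\frac yM\cdot\frac{\phi(n)}n\cdot\frac{n_M}{\phi(n_M)}+O(2^{\nu(n)}).
\]
\end{lemma}

\begin{proof}
Apply inclusion--exclusion to the primes which divide $n$ but not $M$.
\end{proof}

For real $f$ and $r\geq2$, the Gowers norm is defined by
\[
\|f\|_{U^r[n]}^{2^r}=\E\prod_{J\subseteq[r]}f(x+h_J),
\]
the average being over the $(x,h)\in\Z\times\Z^r$ for which every $x+h_J$ lies in $[n]$.

\begin{lemma}\label{units}
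Let $u$ be the indicator function of the integers coprime to $n$. For each positive integer $w$ there is a function $u_w:\Z\to[0,1]$ of period $w!$ such that
\[
\|u-u_w\|_{U^r[n]}^{2^r}=O_r(1/w)+O_r(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
We may assume that $w$ is large in terms of $r$. Write $n=n'n''$, where the primes dividing $n'$ are at most $w$ and those dividing $n''$ exceed $w$. Factorise $u=u'u''$ accordingly, and put $c=\phi(n'')/n''$ and $u_w=cu'$.

By M\"obius inversion, $u-u_w$ is a linear combination of the indicators of the sets $e\Z$ with $e\mid n$, with coefficients of total size $O(2^{\nu(n)})$. Any sublattice of $\Z^{r+1}$, of index $i$ say, contains a proportion $1/i+O_r(1/n)$ of the points in our average. So, with an error $n^{-1+o(1)}$, we may average over $(\Z/n\Z)^{r+1}$ instead. By the Chinese remainder theorem the result is at most
\begin{equation}\label{e:crt}
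\Bigl|\E_{(x,h)\bmod n''}\prod_{J}\bigl(u''(x+h_J)-c\bigr)\Bigr|.
\end{equation}
The forms $x+h_J$ are pairwise independent modulo every prime. Hence the product of $u''$ over any $j$ of them has average
\[
\prod_{p\mid n''}\bigl(1-j/p+O_r(p^{-2})\bigr)=c^j\bigl(1+O_r(1/w)\bigr).
\]
When \eqref{e:crt} is expanded, the main terms cancel.
\end{proof}

\section{Group theoretic preliminaries}

An \emph{$m$-composition} is a tuple $\ell=(\ell_1,\dots,\ell_m)$ of positive integers with sum $n$. It is \emph{coprime} if $\gcd(\ell_1,\dots,\ell_m)=1$. A set $X\subseteq[n-1]$ \emph{carries} $\ell$ if $\ell_J\in X$ for all $\varnothing\ne J\subsetneq[m]$. We call $X$ \emph{symmetric} if $X=n-X$.

The next theorem depends on the classification of finite simple groups.

\begin{theorem}[{\cite[Theorem 2]{LS}}]\label{mindeg}
Let $H$ be a primitive group of degree $n$ with a non-identity element moving fewer than $n/3$ points. Then $(A_a)^b\leq H\leq S_a\wr S_b$, acting on the $b$-tuples of $j$-subsets of $[a]$, where $a\geq5$, $b\geq1$, $1\leq j\leq a/2$ and $n=\binom aj^b$.
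\end{theorem}

\begin{lemma}\label{transitive}
Fix $m\geq3$. Only $o(n^{m-1})$ coprime $m$-compositions are cycle types of elements of transitive subgroups of $S_n$ not containing $A_n$.
\end{lemma}

\begin{proof}
All but $O_m(n^{m-1}/\log n)$ compositions have the following properties:
\begin{itemize}
\item[(i)] every part is at least $n^{9/10}$;
\item[(ii)] any two parts have greatest common divisor at most $\log n$;
\item[(iii)] no $\ell_J$ with $\varnothing\neq J\subsetneq[m]$ equals $cn/c'$ for positive integers $c\leq\log n$ and $c'\leq n^{1/10}\log n$.
\end{itemize}
For (ii), note that at most $n^{m-1}/e^2$ compositions have two specified parts divisible by $e$. Let $n$ be large, and suppose that a transitive group $H\not\geq A_n$ contains an element $\sigma$ whose type $\ell$ is coprime and satisfies (i)--(iii).

Suppose that $H$ preserves a non-trivial system of $c'$ blocks. If each cycle of $\sigma$ is a union of blocks, then the block size divides every part, which is impossible. So two cycles meet the same $\sigma$-orbit of blocks. The length $c$ of this orbit divides the length of every cycle meeting it, whence $c\leq\log n$. The union of the $c$ blocks is a union of cycles and has size $cn/c'\geq n^{9/10}$. By (iii) it is the whole set. Then $c=c'>1$ divides every part, a contradiction.

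So $H$ is primitive. Let $\ell_1$ be the least part; by (ii), $\ell_1<n/3$. The element $h=\sigma^{\ell_2\cdots\ell_m}$ moves exactly $\ell_1$ points, and its non-trivial cycles have length at least $n^{9/10}/(\log n)^m$. Thus Theorem~\ref{mindeg} applies, with $bj\geq2$. An element which permutes the $b$ coordinates non-trivially fixes at most $n/5$ points. Hence $h=(h_1,\dots,h_b)\in(S_a)^b$, with $h_1\neq1$ say.

Take a fixed point $(T_1,\dots,T_b)$ of $h$. Exchange a point of $T_1$ for a point outside $T_1$, choosing at least one of the two to be moved by $h_1$. The new tuple lies in a non-trivial cycle of $h$ of length at most $j(a-j)$. This is $O(n^{1/2})$ if $b\geq2$ or $j=2$, and $O(n^{2/3})$ if $j\geq3$. Again we have a contradiction.
\end{proof}

\begin{lemma}\label{extract}
There is a symmetric set $X\subseteq[n-1]$ with $|X\cap V|\geq n-2\gamma(G)-3$ which, for each fixed critical $m\geq3$, carries only $o(n^{m-1})$ coprime $m$-compositions.
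\end{lemma}

\begin{proof}
Take a basic set of $\gamma(G)$ maximal subgroups. Let $X$ consist of the $k\in[n-1]$ such that no component has an invariant set of size $k$. An intransitive maximal subgroup has two orbits, so $|X|\geq n-1-2\gamma(G)$. If $2$ is critical, then by \cite[Lemma 5.2]{BP} a conjugate of $(S_k\times S_{n-k})\cap G$ is a component whenever $2\leq k<n/2$ and $(k,n)=1$. Hence $|X\setminus V|\leq2$.

Suppose that $X$ carries an $m$-composition with $m$ critical. A permutation of this type lies in $G$, and so in a conjugate of some component $H$. By the definition of $X$, the group $H$ is transitive. It does not contain $A_n$, because the permutation is odd when $G=S_n$. Now apply Lemma~\ref{transitive}.
\end{proof}

\section{Patterns and upper bounds}

\begin{lemma}\label{cover}
Let $X$ be symmetric and carry no coprime $m$-composition with $m\geq3$ critical. Then $\delta(X)$ is a basic set of size $(n-|X\cap V|)/2+O(\nu(n))$.
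\end{lemma}

\begin{proof}
The groups $S_k\times S_{n-k}$, $S_p\wr S_{n/p}$ and $AGL_1(n)$ contain odd permutations, so it suffices to cover cycle types. We need only consider types with a critical number $m$ of parts. If a prime $p$ divides all the parts, then the type occurs in $S_p\wr S_{n/p}$, or in $AGL_1(n)$ when $n=p$. Otherwise $m\geq2$. If $m=2$, the parts lie outside $V$. If $m\geq3$, some proper non-empty subsum lies outside $X$. In both cases the type occurs in an intransitive member of $\delta(X)$. The count follows from the symmetry of $X\cap V$.
\end{proof}

\begin{proposition}\label{upper}
If $A$ is an admissible pattern of level $M$, then $\delta(X_A)$ is a basic set and
\begin{equation}\label{e:count}
|X_A\cap V|=\alpha(A)n-\beta(A)\phi(n)+O(M^22^{\nu(n)}).
\end{equation}
In particular $\gamma(G)\leq\gamma_M(G)+O(M^22^{\nu(n)})$.
\end{proposition}

\begin{proof}
By (P1), $X_A$ is symmetric. Condition (P2), applied to the pairs $(\ell_j/n,\ell_j\bmod M)$, gives the other hypothesis of Lemma~\ref{cover}. For \eqref{e:count}, apply Lemma~\ref{sieve} to each cell.
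\end{proof}

\begin{lemma}\label{refine}
Let $\mathcal L_M$ be the set of pairs $(\alpha(A),\beta(A))$ arising from admissible patterns of level $M$.
\begin{description}
\item[(a)] $\mathcal L_M$ depends only on $M$, on $n_M$ and on whether $2$ is critical.
\item[(b)] If $M\mid M'$, then $\mathcal L_M\subseteq\mathcal L_{M'}$, and so $\gamma_{M'}(G)\leq\gamma_M(G)$.
\end{description}
\end{lemma}

\begin{proof}
(a) If $(n,M)=(n',M)$, then $n'\equiv cn\pmod M$ for a unit $c$. The map $(t,a)\mapsto(t,ca)$ matches the admissible patterns for $n$ with those for $n'$ and preserves $\alpha$ and $\beta$.

(b) Subdivide each cell into cells of level $M'$. This preserves admissibility and $\alpha$. Among the lifts of a residue coprime to $n_M$, the proportion coprime to $n_{M'}$ is $(\phi(n_{M'})/n_{M'})/(\phi(n_M)/n_M)$. So $\beta$ is preserved too.
\end{proof}

\section{Basic facts on nilsequences}

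We use the terminology of \cite{GT1}. A \emph{filtered nilmanifold} $N/\Gamma$ of degree at most $s$ consists of a connected, simply connected nilpotent Lie group $N$, a lattice $\Gamma$, a filtration $N=N_0=N_1\geq\dots\geq N_{s+1}=1$ by connected rational subgroups with $[N_i,N_j]\leq N_{i+j}$, and an adapted Mal'cev basis. The basis provides coordinates and a metric. The \emph{complexity} bounds the degree, the dimension and the heights of the structure constants. Up to isomorphism, only finitely many filtered nilmanifolds have complexity below a given bound.

Let $\fn_j$ be the Lie algebra of $N_j$. A \emph{polynomial} is a map
\[
g:\R\to N,\qquad g(v)=\exp\Bigl(\sum_{j=0}^s\xi_jv^j\Bigr),\quad\xi_j\in\fn_j,
\]
and the $\xi_j$ are its \emph{coefficients}. Polynomials form a group under pointwise multiplication. Let $\cP_0$ be the subgroup of those with $g(0)=1$. A \emph{nilsequence} is a function $k\mapsto F(g(k)\Gamma)$ with $F$ Lipschitz. Its complexity bounds that of $N/\Gamma$ and the Lipschitz norm of $F$, but places no restriction on $g$.

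Let $\Psi=(\psi_i)_{i\in I}$ be a system of non-zero integral linear forms in $D$ variables. Let $\Psi^{[j]}\leq\R^I$ be the span of the vectors $(\psi_i(x)^j)_{i\in I}$. The system has the \emph{flag property} if $\Psi^{[1]}\leq\Psi^{[2]}\leq\cdots$. The \emph{Leibman group} $N^\Psi\leq N^I$ is the connected subgroup with Lie algebra $\sum_{j\geq1}\fn_j\otimes\Psi^{[j]}$. Its image $Y_\Psi$ in $(N/\Gamma)^I$ is a compact submanifold, which we equip with its invariant probability measure. Taking logarithms shows that
\begin{equation}\label{e:leibman}
g^\Psi(x):=(g(\psi_i(x)))_{i\in I}\in N^\Psi\qquad(g\in\cP_0,\ x\in\R^D).
\end{equation}
We also write $g^\Psi(x)$ for the corresponding point of $Y_\Psi$. The \emph{cube system} $\Psi_d=(x_J)_{\varnothing\neq J\subseteq[d]}$ has the flag property \cite[Section 1]{GT1}. We put $Y_d=Y_{\Psi_d}$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.11]{GT1}}]\label{regularity}
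Let $s\geq1$, $\eta>0$, and let $\cF$ be an increasing positive function. There is a $K_0$ such that the following holds for all large $n$ and all $X\subseteq[n]$. There are integers $1\leq q\leq K\leq K_0$, a filtered nilmanifold $N/\Gamma$ of degree at most $s$ and complexity at most $K$, a polynomial $g\in\cP_0$, and a decomposition $1_X=f_\nil+f_\sml+f_\unf$ on $[n]$ such that:
\begin{description}
\item[(a)] $f_\nil(k)=F(g(k)\Gamma,\,k\bmod q,\,k/n)$, where $F$ takes values in $[0,1]$ and has Lipschitz norm at most $K$;
\item[(b)] $f_\nil+f_\sml$ takes values in $[0,1]$, and $\E_{k\in[n]}|f_\sml(k)|\leq\eta$;
\item[(c)] $\|f_\unf\|_{U^{s+1}[n]}\leq1/\cF(K)$;
\item[(d)] if $\Psi$ has the flag property, $C\subseteq[-n,n]^D$ is convex and $\Lambda\leq\Z^D$, then for every $x_0\in\Z^D$,
\[
\Bigl|\sum_{x\in C\cap(x_0+\Lambda)}\Phi(g^\Psi(x))-\frac{\operatorname{vol}C}{[\Z^D:\Lambda]}\int_{Y_\Psi}\Phi\Bigr|\leq\frac{n^D}{\cF(K)},
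\]
provided that $D$, $|I|$, the coefficients of $\Psi$, the index of $\Lambda$ and the Lipschitz norm of $\Phi$ are at most $\cF(K)$ in size.
\end{description}
\end{theorem}

In \cite{GT1} the value $g(0)$ is arbitrary. To obtain the form above, write $g(0)=c\lambda$ with $c$ bounded and $\lambda\in\Gamma$, replace $g$ by $c^{-1}g\lambda^{-1}$, and translate $F$. Statement (d) survives because the diagonal copy of $N$ normalises $N^\Psi$.

We need two standard properties of the Gowers norms. Let $f:[n]\to[-1,1]$.
\begin{itemize}
\item[(U1)] As $\|f\|_{U^{s+1}[n]}\to0$, the correlation $\E_{k\in[n]}f(k)\Phi(k)$ tends to $0$ uniformly over nilsequences $\Phi$ of degree at most $s$ and bounded complexity \cite[Appendix G]{GTZ}. By adjoining two circles to the nilmanifold, we may let $\Phi$ depend also on $k$ to a bounded modulus and, in a Lipschitz way, on $k/n$.
\item[(U2)] Let $2\leq d\leq s$, let $P$ be a product of $d$ progressions in $[n]$, and let the $f_J$ be supported on $[n]$ and bounded by $1$, one of them being $f$. As $\|f\|_{U^{s+1}[n]}\to0$, the sum $n^{-d}\sum_{x\in P}\prod_{\varnothing\ne J\subseteq[d]}f_J(x_J)$ tends uniformly to $0$.
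\end{itemize}
Property (U2) is the generalised von Neumann inequality \cite[Section 4]{GT1} for $\Psi_d$, which has Cauchy--Schwarz complexity at most $d-1$. The restriction to $P$ is handled by Fourier approximation.

A \emph{horizontal character} of a nilmanifold $L/\Lambda$ is a continuous homomorphism $\lambda:L\to\R$ with $\lambda(\Lambda)\subseteq\Z$. It is given by an integer vector, whose size we denote by $|\lambda|$. Let $\|\cdot\|$ be the distance to the nearest integer. Call a polynomial $p$ with $p(0)=1$ \emph{$T$-generic} if, for every $\lambda$ with $0<|\lambda|\leq T$, the real polynomial $\lambda(p(v))=\sum_{j\geq1}\alpha_jv^j$ has $\|\alpha_j\|>Tn^{-j}$ for some $j$.

\begin{theorem}[{\cite[Theorem 2.9]{GT2}}]\label{equid}
Given a filtered nilmanifold $L/\Lambda$ and $\sigma>0$, there is a $T$ with the following property. If $n$ is large, $p$ is $T$-generic and $P\subseteq[-n,n]$ is a progression of integers with at least $\sigma n$ terms, then
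\[
\Bigl|\E_{v\in P}\Phi(p(v)\Lambda)-\int_{L/\Lambda}\Phi\Bigr|\leq\sigma\|\Phi\|_{\rm Lip}\qquad\text{for all Lipschitz }\Phi.
\]
\end{theorem}

This form follows from the cited one by parametrising $P$ and multiplying the resulting character by a bounded integer to clear denominators.

In the next lemma and in Section~\ref{s:lower} we work in the setting of Theorem~\ref{regularity}. There, \emph{bounded} means bounded in terms of $K$ and the parameters fixed before $\cF$. The symbol $o(1)$ denotes a quantity which can be made as small as we wish in terms of these, by choosing $\cF$ to grow quickly and then taking $n$ large. The lemma adapts a device from the proof of Szemer\'edi's theorem in \cite{GT1}.

\begin{lemma}\label{fibre}
Let $2\leq d\leq s$ and $\varnothing\neq J\subseteq[d]$. The fibres of the $J$-th projection $Y_d\to N/\Gamma$ are the orbits of a normal subgroup $Z$ of $N^{\Psi_d}$. Suppose that $B:Y_d\to\R$ has bounded Lipschitz norm and mean zero on every fibre. Let $P$ be a product of $d$ progressions in $[n]$ with the same bounded difference. Then, uniformly for $h:\Z\to[-1,1]$,
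\[
\sum_{x\in P}h(x_J)B(g^{\Psi_d}(x))=o(n^d).
\]
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_d$, fix $j\in J$, and let $Z$ be the kernel of the $J$-th projection $N^\Psi\to N$. Evaluating $\Psi$ at the $j$-th unit vector gives a vector of zeros and ones which lies in every $\Psi^{[i]}$. It defines a splitting $N\to N^\Psi$ of the projection, and this splitting maps $\Gamma$ into the lattice. So the fibres are the $Z$-orbits, and $Z$ has Lie algebra $\sum_i\fn_i\otimes\{v\in\Psi^{[i]}:v_J=0\}$.

Let $\Psi'$ be the union of the systems $\Psi(x)$ and $\Psi(x')$ on the lattice $x_J=x'_J$, with the common form listed once. Eliminating $x'_j$ identifies this lattice with $\Z^{2d-1}$. We claim that
\[
\Psi'^{[i]}=\{(v,v')\in\Psi^{[i]}\times\Psi^{[i]}:\ v_J=v'_J\}.
\]
One inclusion is clear. For the other, suppose that $\sum_I c_Ix_I^i+\sum_I c'_I(x'_I)^i=0$ whenever $x_J=x'_J$. The first sum then depends only on $x_J$, so it equals $c\,x_J^i$ for some $c$, and the second equals $-c\,(x'_J)^i$. Thus every linear relation on the left side holds on the right side, proving the claim.

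It follows that $\Psi'$ has the flag property and that $Z\times1\leq N^{\Psi'}$. Averaging over $Z$-orbits shows that $B\otimes B$ has integral zero over $Y_{\Psi'}$. By Cauchy--Schwarz and Theorem~\ref{regularity}(d), the square of our sum is at most
\[
dn\sum_{x,x'\in P,\ x_J=x'_J}B(g^\Psi(x))B(g^\Psi(x'))=o(n^{2d}).\qedhere
\]
\end{proof}

\section{Periodic approximation}\label{s:periodic}

We now replace a polynomial by one which is periodic up to a slowly varying factor. Two things must be preserved. One is the value $g(0)=1$, on which \eqref{e:leibman} depends. The other is the joint distribution of $g(k)$ and $g(n-k)$. The proof is a graded version of the factorisation argument of \cite{GT2}, centred at $n/2$.

\begin{proposition}\label{periodic}
Let a filtered nilmanifold $N/\Gamma$, a positive integer $Q$ and numbers $C,\theta>0$ be given. There is a $C'$ such that the following holds for all large $n$. Let $\Phi$ be a real function on $(N/\Gamma)^2\times\Z/Q\Z\times[0,1]$ of Lipschitz norm at most $C$, and put
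\[
I(g)=\E_{k\in[n]}\Phi\bigl(g(k)\Gamma,\,g(n-k)\Gamma,\,k\bmod Q,\,k/n\bigr).
\]
For every $g\in\cP_0$ there are $e,\rho\in\cP_0$ such that the coefficients of $e$ have size at most $C'$, the sequence $(\rho(k)\Gamma)_{k\in\Z}$ has period at most $C'$, and $g'(k)=e(k/n)\rho(k)$ satisfies $|I(g')-I(g)|\leq\theta$.
\end{proposition}

\begin{proof}
Put $h(v)=g((n+v)/2)$. For $v=2k-n$ we then have $g(k)=h(v)$ and $g(n-k)=h(-v)$.

Call a subgroup $\cP\leq\cP_0$ \emph{graded} if it consists of the polynomials whose $j$-th coefficient lies in $\fp_j$ for each $j\geq1$, where the $\fp_j\leq\fn_j$ are rational subspaces with $[\fp_i,\fp_j]\subseteq\fp_{i+j}$. A \emph{factorisation of height $H$} is an identity
\begin{equation}\label{e:factor}
h(v)\Gamma=c(v/n)\,p(v)\,r(v)\Gamma,
\end{equation}
in which
\begin{itemize}
\item $c$ is a polynomial with coefficients of size at most $H$;
\item $r\in\cP_0$ has rational coefficients with denominators at most $H$;
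\item $p$ lies in a graded subgroup $\cP$ whose spaces $\fp_j$ have bases of height at most $H$.
\end{itemize}
Write $h(0)=c\mu$ with $c$ bounded and $\mu\in\Gamma$. Taking $p=c^{-1}h\mu^{-1}$, $r=1$ and $\cP=\cP_0$ gives a first factorisation of bounded height.

Consider any factorisation of height $H$. The sequence $r(v)\Gamma$, $v\in\Z$, has period $O_H(1)$, and its values lie in a finite set of rational points depending only on $H$ \cite[Appendix A]{GT2}. Let $L\leq N\times N$ be the connected rational subgroup whose Lie algebra is spanned by
\[
(\xi,(-1)^j\xi),\qquad\xi\in\fp_j,\ j\geq1.
\]
Filter it by letting the $i$-th term be spanned by these vectors with $j\geq i$. For every $p'\in\cP$, the map $\widetilde{p'}(v)=(p'(v),p'(-v))$ is a polynomial in $L$. Let $\Lambda$ be the subgroup of $L\cap\Gamma^2$ fixing all the points $(r(v)\Gamma,r(-v)\Gamma)$, $v\in\Z$. It is a lattice in $L$, and there are $O_H(1)$ possibilities for $L/\Lambda$.

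Evaluation at any non-zero real number maps $\cP$ onto the rational subgroup $N'=\exp(\sum_j\fp_j)$. Each orbit $N'r(v)\Gamma$ is compact. Hence there is a compact set $\mathcal C\subseteq\cP$, containing $1$ and bounded in terms of $H$, such that
\begin{equation}\label{e:move}
\text{if $x,x'\in N'r(v)\Gamma$ with $v\in\Z$, then $x'=c'(-1)x$ for some $c'\in\mathcal C$.}
\end{equation}
For $c'\in\mathcal C$ and $p'\in\cP$ define
\[
g_{c',p'}(k)=c(v/n)\,c'(v/n)\,p'(v)\,r(v),\qquad v=2k-n.
\]
Note that $I(g)=I(g_{1,p})$.

\medskip\noindent
\emph{Claim. There is a $T=T(H)$ such that $I(g_{c',p'})$ varies by at most $\theta$ as $c'$ ranges over $\mathcal C$ and $p'$ over the elements of $\cP$ with $\widetilde{p'}$ $T$-generic.}

\smallskip
Split $[n]$ into progressions of diameter at most $\sigma n$, each with $\gg_{H,\sigma}n$ terms, whose difference is a multiple of $Q$ and of the period of $r\Gamma$. On one such progression, $k\bmod Q$ and $x_0=(r(v)\Gamma,r(-v)\Gamma)$ are constant. Freezing $k/n$ and $t=v/n$ costs $O_H(\sigma)$. The first two arguments of $\Phi$ then become $\widetilde c(t)\,\widetilde{c'}(t)\,\widetilde{p'}(v)x_0$, where $\widetilde c(t)=(c(t),c(-t))$. By Theorem~\ref{equid}, for $T$ large the average is within $\sigma$ of an integral over $\widetilde c(t)\widetilde{c'}(t)Lx_0$. Since $\widetilde{c'}(t)\in L$, this integral is independent of both $c'$ and $p'$. Taking $\sigma$ small proves the claim.

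\medskip
Suppose that $\widetilde p$ is not $T$-generic. Then, for some $\lambda$ with $0<|\lambda|\leq T$,
\[
\lambda(\widetilde p(v))=\sum_j(a_j+b_jn^{-j})v^j,\qquad a_j\in\Z,\quad|b_j|\leq T.
\]
The rational linear forms $\lambda_j(\xi)=\lambda(\exp(\xi,(-1)^j\xi))$ on the spaces $\fp_j$ are not all zero. If $\lambda_j\ne0$, choose $\xi_j\in\fp_j$ of height $O_H(1)$ with $\lambda_j(\xi_j)=1$. If $\lambda_j=0$, then $a_j+b_jn^{-j}=0$ and we put $\xi_j=0$. Set
\[
c_1(t)=\exp\Bigl(\sum_j b_j\xi_jt^j\Bigr),\quad r_1(v)=\exp\Bigl(\sum_j a_j\xi_jv^j\Bigr),\quad p_1(v)=c_1(v/n)^{-1}p(v)r_1(v)^{-1}.
\]
Then $\lambda\circ\widetilde{p_1}=0$. So $p_1$ lies in the graded subgroup defined by the spaces $\ker\lambda_j$, which is smaller than $\cP$. (These spaces satisfy the bracket condition because $\lambda$ kills commutators.) Replacing $(c,p,r)$ by $(cc_1,p_1,r_1r)$ gives a factorisation of height $O_H(1)$. After at most $\dim\cP_0$ such steps we reach a factorisation \eqref{e:factor} of bounded height $H$ in which $\widetilde p$ is $T(H)$-generic.

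For each of the finitely many $\lambda$ with $0<|\lambda|\leq T$, the map $\log p'\mapsto\lambda\circ\widetilde{p'}$ is linear and non-zero. Choose a rational point outside all their kernels and divide it by a large integer. This gives $p'\in\cP$, independent of $n$ and with bounded denominators, such that every $\lambda\circ\widetilde{p'}$ has a non-integral coefficient. So $\widetilde{p'}$ is $T$-generic for large $n$. By \eqref{e:move} there is a $c'\in\mathcal C$ with
\[
c'(-1)p'(-n)r(-n)\Gamma=p(-n)r(-n)\Gamma.
\]
Then $g_{c',p'}(0)\Gamma=g(0)\Gamma=\Gamma$, and $|I(g_{c',p'})-I(g)|\leq\theta$ by the claim.

Finally, $g_{c',p'}(k)=e_0(k/n)\rho_0(k)$, where $e_0(t)=(cc')(2t-1)$ has bounded coefficients and $\rho_0(k)=(p'r)(2k-n)$ has bounded period modulo $\Gamma$. The polynomials
\[
e(t)=e_0(t)e_0(0)^{-1},\qquad\rho(k)=e_0(0)\rho_0(k)\,g_{c',p'}(0)^{-1}
\]
lie in $\cP_0$ and have the required properties.
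\end{proof}

\section{From coverings to patterns}\label{s:lower}

\begin{proposition}\label{lower}
For every $\eps>0$ there is an $M$ such that $\gamma_M(G)\leq\gamma(G)+\eps n$ for all large $n$.
\end{proposition}

\begin{proof}
Assume that $\eps<1$ and put
\[
\theta=\eps/100,\qquad s=\lceil1/\theta\rceil,\qquad\tau=\theta^{2^s}/2^{s+1},\qquad\eta=\theta\tau/(s2^{s+3}).
\]
Let $\mathcal D$ be the set of $d$ such that $2\leq d<s$ and $d+1$ is critical. Take $X$ from Lemma~\ref{extract} and apply Theorem~\ref{regularity} to it, with $\cF$ growing sufficiently quickly.

\medskip\noindent
\emph{Step 1: local averages.} Choose $\delta>0$ with $s\delta<\theta$, and a neighbourhood $U$ of $1$ in $N$, such that
\begin{equation}\label{e:osc}
|F(uz,a,t')-F(z,a,t)|\leq\theta\qquad(u\in U,\ |t'-t|\leq s\delta).
\end{equation}
For $d\in\mathcal D$ choose a probability measure $\mu_d$ on $N^{\Psi_d}$ with a smooth density, compactly supported on elements with all coordinates in $U$. These choices need depend only on $N/\Gamma$, $K$ and $\theta$.

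For $y\in Y_d$ let $B_y$ be the density of $uy$, where $u$ has law $\mu_d$. For $z\in N/\Gamma$ and $\varnothing\neq J\subseteq[d]$ let $b_{d,J}(z,\cdot)$ be the density of $u^{(J)}z$, where the superscript denotes the $J$-th coordinate. These densities are smooth in both variables and have bounded Lipschitz norms. The mean of $B_y$ on the fibre over $z'$ of the $J$-th projection is $b_{d,J}(y^{(J)},z')$. By the invariance of Haar measure, $\int b_{d,J}(z,z')\,dz=1$.

Let $C$ be a bounded upper bound for all the $B_y$. Choose a bounded integer $w\geq\max(K,4C\theta^{-2^s})$ and put $Q=w!$, so that $q\mid Q$. On $\mathcal Z=N/\Gamma\times\Z/Q\Z\times[0,1]$ define the local error
\[
\mathcal E(z,a,t)=\sum_{d\in\mathcal D}\ \sum_{\varnothing\neq J\subseteq[d]}\ \frac Qn\sum_{\substack{k\in[n]\\k\equiv a\ (Q)}}|f_\sml(k)|\;b_{d,J}(z,g(k)\Gamma)\;\omega(k/n-t).
\]
Here $\omega$ equals $1/(2\delta)$ on $[-s\delta,s\delta]$, vanishes outside $[-2s\delta,2s\delta]$ and is linear in between. The function $\mathcal E$ has bounded Lipschitz norm, and with respect to the product probability measure
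\begin{equation}\label{e:mean}
\int_{\mathcal Z}\mathcal E\leq2^{s+1}\cdot2s\cdot\eta=\theta\tau/2 .
\end{equation}
Let $S\subseteq\mathcal Z$ be the set where $F\geq2\theta$, $\mathcal E\leq\tau$ and $\theta\leq t\leq1-\theta$.

\medskip\noindent
\emph{Step 2: $S$ contains no coprime cube.} We claim that there are no $d\in\mathcal D$, $y\in Y_d$, $a\in(\Z/Q\Z)^d$ and $t\in\R^d$ such that
\begin{equation}\label{e:cube}
\gcd(a_1,\dots,a_d,n,Q)=1\quad\text{and}\quad(y^{(J)},a_J,t_J)\in S\ \text{ for all }\varnothing\neq J\subseteq[d].
\end{equation}
Suppose otherwise, and let
\[
P=\{x\in\Z^d:\ x\equiv a\ (\mathrm{mod}\ Q),\ |x_i-t_in|\leq\delta n\text{ for all }i\}.
\]
For $x\in P$ every $x_J$ lies in $[n-1]$. Write $B(x)=B_y(g^{\Psi_d}(x))$. By Theorem~\ref{regularity}(d), $\E_{x\in P}B(x)=1+o(1)$. If $B(x)>0$, then $f_\nil(x_J)\geq\theta$ for every $J$, by \eqref{e:osc}.

For $x$ uniform in $P$, the sum $x_J$ takes any given value with probability at most $(1+o(1))Q/(2\delta n)$. Its values are congruent to $a_J$ and within $s\delta n$ of $t_Jn$. Applying Lemma~\ref{fibre} to the difference between $B_y$ and its fibre mean, we obtain
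\begin{align*}
\E_{x\in P}B(x)|f_\sml(x_J)|&=\E_{x\in P}\,b_{d,J}(y^{(J)},g(x_J)\Gamma)\,|f_\sml(x_J)|+o(1)\\
&\leq\mathcal E(y^{(J)},a_J,t_J)+o(1)\leq\tau+o(1).
\end{align*}
Both $f_\nil$ and $f_\nil+f_\sml$ take values in $[0,1]$, so
\[
\E_{x\in P}B(x)\prod_J(f_\nil+f_\sml)(x_J)\geq\theta^{2^s}-2^s\tau-o(1)=\theta^{2^s}/2-o(1).
\]
The product is non-negative and $B\leq C$. We may therefore remove the weight $B$ and then apply (U2), which gives
\begin{equation}\label{e:many}
\E_{x\in P}\prod_J1_X(x_J)\geq\frac{\theta^{2^s}}{2C}-o(1)\geq\frac2w-o(1).
\end{equation}

Since $X$ is symmetric, it carries the composition $(x_1,\dots,x_d,n-x_{[d]})$ for every $x$ counted in \eqref{e:many}. Only $o(n^d)$ of these compositions are coprime. For each of the others, some prime $p\mid n$ divides all the $x_i$, and $p>w$ by \eqref{e:cube}. As $d\geq2$ and $\nu(n)\leq\log_2n$, such $x$ form a proportion at most $\sum_{p>w}p^{-2}+o(1)\leq1/w+o(1)$ of $P$. This contradicts \eqref{e:many}.

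\medskip\noindent
\emph{Step 3: $S$ accounts for most of $X$.} Take piecewise linear functions $\chi_1,\chi_2,\chi_3$ with values in $[0,1]$ such that
\begin{itemize}
\item $\chi_1=0$ on $[0,2\theta]$ and $\chi_1=1$ on $[3\theta,1]$;
\item $\chi_2=1$ on $[0,\tau/2]$ and $\chi_2=0$ on $[\tau,\infty)$;
\item $\chi_3=1$ on $[2\theta,1-2\theta]$ and $\chi_3=0$ outside $(\theta,1-\theta)$.
\end{itemize}
Then $\chi=\chi_1(F)\chi_2(\mathcal E)\chi_3(t)$ has bounded Lipschitz norm and vanishes outside $S$. Put $\pi(k)=(g(k)\Gamma,k\bmod Q,k/n)$. Decomposing $1_X$ and using (U1), we get
\[
\sum_{k\in X}\bigl(1-\chi_1(f_\nil(k))\bigr)\leq(3\theta+\eta+o(1))n.
\]
Theorem~\ref{regularity}(d), applied to a single form on short progressions, shows that $\pi$ is equidistributed in $\mathcal Z$. So \eqref{e:mean} gives
\[
\sum_{k\in[n]}\bigl(1-\chi_2(\mathcal E(\pi(k)))\bigr)\leq\frac2\tau\sum_{k\in[n]}\mathcal E(\pi(k))\leq(\theta+o(1))n.
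\]
The factor $\chi_3$ loses at most $4\theta n+2$. Hence $\sum_{k\in X}(1-\chi(\pi(k)))\leq10\theta n$. For a polynomial $h$, set
\[
\Phi_h(k)=\chi(h(k)\Gamma,\,k,\,k/n)\;\chi(h(n-k)\Gamma,\,n-k,\,1-k/n).
\]
By the symmetry of $X$,
\begin{equation}\label{e:mass}
\sum_{k\in V}\Phi_g(k)\geq|X\cap V|-20\theta n.
\end{equation}

\medskip\noindent
\emph{Step 4: passing to a periodic polynomial.} The $\Phi_h$ have bounded complexity, uniformly in $h$. By Lemma~\ref{units} and (U1) there is a function $W:\Z\to[0,1]$ of bounded period such that
\[
\Bigl|\sum_{k\in[n]}(1_V(k)-W(k))\Phi_h(k)\Bigr|\leq\theta n\qquad\text{for every polynomial }h.
\]
Indeed, take $W=1-u_{w'}$ with $w'$ large if $2$ is critical, and $W=1$ otherwise. Apply Proposition~\ref{periodic}, with a common multiple of $Q$ and the period of $W$ as modulus, to the function $W(a)\chi(z,a,t)\chi(z',n-a,1-t)$. Together with \eqref{e:mass} it yields $g'(k)=e(k/n)\rho(k)$ with
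\begin{equation}\label{e:mass2}
\sum_{k\in V}\Phi_{g'}(k)\geq|X\cap V|-23\theta n.
\end{equation}
Here $e,\rho\in\cP_0$, the coefficients of $e$ are bounded, and $\rho\Gamma$ has bounded period.

\medskip\noindent
\emph{Step 5: the pattern.} Let $M$ be a multiple of $Q$ and of the period of $\rho\Gamma$. On $[0,1]\times\Z/M\Z$ define
\[
\Theta(t,a)=\chi\bigl(e(t)\rho(a)\Gamma,\,a,\,t\bigr)\;\chi\bigl(e(1-t)\rho(n-a)\Gamma,\,n-a,\,1-t\bigr).
\]
Then $\Phi_{g'}(k)=\Theta(k/n,k)$. The Lipschitz constant of $\Theta$ in $t$ is bounded, so we can choose a bounded $M$ for which $\Theta$ varies by less than $\theta$ as $t$ ranges over any interval of length $1/M$. Let $A$ be the union of the cells on which $\Theta$ is everywhere positive. Clearly (P1) holds.

Suppose that (P2) fails for $(t_1,a_1),\dots,(t_m,a_m)$. Each $t_j$ exceeds $\theta$, so $m<s$ and $d=m-1\in\mathcal D$. Put $t=(t_1,\dots,t_d)$, and let $a\in\Z^d$ lift $(a_1,\dots,a_d)$. By \eqref{e:leibman}, the product $e^{\Psi_d}(t)\rho^{\Psi_d}(a)$ defines a point $y\in Y_d$. Since $\Theta(t_J,a_J)>0$, we have $(y^{(J)},a_J,t_J)\in S$ for every non-empty $J\subseteq[d]$. A prime dividing $a_1,\dots,a_d$, $n$ and $Q$ would also divide $M$ and $a_m$, which is excluded. Thus \eqref{e:cube} holds, contrary to Step 2. So $A$ is admissible.

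If $k\notin X_A$ and $Mk/n\notin\Z$, then $\Phi_{g'}(k)<\theta$. Hence \eqref{e:mass2} gives $|X_A\cap V|\geq|X\cap V|-24\theta n-M$. By \eqref{e:count} and Lemma~\ref{extract},
\[
\gamma_M(G)\leq\tfrac12(n-|X_A\cap V|)+o(n)\leq\gamma(G)+13\theta n.
\]
The level $M$ may depend on $G$, but since $K\leq K_0$ it is at most some integer $M_0$ depending only on $\eps$. By Lemma~\ref{refine}(b), the level $M_0!$ works for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorems A and B and of Corollary C(b)]
Given $\eps$, take $M$ from Proposition~\ref{lower}. Fix $n\geq5$, write $G=G_n$, and let $p\to\infty$ through the primes. For any fixed $M'$ we eventually have $(np,M')=(n,M')$. Also $np\equiv n\pmod2$ and $\phi(np)/p\to\phi(n)$. So Lemma~\ref{refine}(a) gives $\gamma_{M'}(G_{np})/p\to\gamma_{M'}(G)$. By Propositions~\ref{lower} and~\ref{upper},
\[
\gamma_M(G)-\eps n\leq\liminf_p\frac{\gamma(G_{np})}p\leq\limsup_p\frac{\gamma(G_{np})}p\leq\gamma_{M'}(G).
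\]
Taking the infimum over $M'$ proves Theorem A(b), and letting $\eps\to0$ proves Corollary C(b).

For large $n$, the same two propositions give $|\gamma(G)-\gamma_M(G)|\leq\eps n$, and a pattern attaining $\gamma_M(G)$ gives a basic set of size at most $\gamma(G)+2\eps n$. Since $\gamma(G)\geq cn$ for an absolute constant $c>0$ by \cite{BPS1}, Theorems A(a) and B follow.
\end{proof}

\section{The dependence on the prime divisors of $n$}

\begin{proof}[Proof of Theorem D]
(b) Let $n$ be odd, and consider the symmetric set
\[
X=\{k\text{ even}:\ 2n/5<k<n\}\ \cup\ \{k\text{ odd}:\ 0<k<3n/5\}.
\]
Suppose that $X$ carries a $4$-composition. Three even parts would have sum greater than $n$. So there are three odd parts and one even part, which exceeds $2n/5$. The pairwise sums of the odd parts are even, so they exceed $2n/5$, and hence the odd parts have sum greater than $3n/5$. This is impossible. By merging parts, $X$ carries no composition with four or more parts. Lemma~\ref{sieve} shows that $X$ contains $3\phi(n)/5+O(2^{\nu(n)})$ integers coprime to $n$, and Lemma~\ref{cover} gives the bound.

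(a) For even $M$, let $c_M$ be the largest value of $\alpha(A)$ over the admissible patterns of level $M$ for $S_n$ with $(n,M)=1$. By Lemma~\ref{refine}, it is independent of $n$ and does not decrease when $M$ is replaced by a multiple. Here $\beta(A)=\alpha(A)$, so
\[
\gamma_M(S_n)=\frac{\phi(n)}2+\frac{1-c_M}2\,(n-\phi(n)).
\]
Theorem A now gives the formula with $\kappa=(1-\sup_Mc_M)/2$. Since $\sum_p1/p$ diverges, $\phi(n)/n$ can tend to any number in $[0,1]$ while the least prime divisor of $n$ tends to infinity. Letting it tend to $0$ and using (b), we get $\kappa\leq1/5$.

For the lower bound, let $n$ be a large prime and $X=X_A$, where $\alpha(A)=c_M$. Then $X$ carries no $4$-composition. We may assume that $X$ has an odd element, since otherwise $|X|\leq n/2$. Let $b$ be the largest one, and put $R=X\cap(b-X)$. If $x$, $y$ and $x+y$ lay in $R$, then $X$ would carry $(x,y,b-x-y,n-b)$. So $R$ is sum-free, and since $R=b-R$ it is also sum-free modulo $b$. A sum-free subset of a cyclic group of odd order has density at most $2/5$ \cite{DY}. Therefore
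\[
2|X\cap[b-1]|-b\leq|R|\leq2b/5.
\]
All elements of $X$ above $b$ are even, so $|X|\leq7n/10+O(1)$. Thus $c_M\leq7/10$ and $\kappa\geq3/20$.

(c) By \cite[Proposition 5.3]{EM}, $\gamma(A_n)\geq(1/3-o(1))n$ as the least prime divisor of $n$ tends to infinity. So there is a $w\geq2$ such that $\gamma(A_n)\geq0.33n$ whenever $(n,w!)=1$. Choose $n_0$ coprime to $w!$ with $\phi(n_0)\leq2n_0/5$. By (b), the multiples $n$ of $n_0$ which are coprime to $w!$ satisfy $\gamma(S_n)\leq(0.32+o(1))n$. They have positive density.
\end{proof}

\begin{proof}[Proof of Corollary C]
Part (b) was proved above. By Theorem A and Lemma~\ref{refine}, there is an even $M_0$ such that $\gamma(G_n)/n$ is within $\eps/3$ of $\gamma_{M_0}(G_n)/n$ for all large $n$. The latter is a function of $(n,M_0)$ and $\phi(n)/n$. It has Lipschitz constant at most $M_0$ in the second variable, and is independent of that variable if $2$ is not critical. Part (a) follows on taking $M$ to be a large multiple of $M_0$.

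For (c), the periodic function $\prod_{p\mid n,\,p\leq w}(1-1/p)$ differs from $\phi(n)/n$ by at most $\sum_{p\mid n,\,p>w}1/p$, which has mean at most $1/w$. Hence the bounded sequence $\gamma(G_n)/n$ is approximated in mean, arbitrarily well, by periodic sequences. It follows that every Lipschitz function of $\gamma(G_n)/n$ has a mean value, so there is a limiting distribution.

For (d), Theorem D(a) supplies every point of $[1/5,1/2]$. Now let $n=3n'$, where the least prime divisor of $n'$ tends to infinity. For $6\mid M$ we eventually have $(n,M)=3$, so $\gamma_M(S_n)/n=f_M(\phi(n)/n)$ for a function $f_M$ on $[0,2/3]$. These functions have Lipschitz constant at most $3/4$, and $f_{j!}$ decreases with $j$, so it converges uniformly to a continuous function $f$. By Theorem A,
\[
\gamma(S_n)/n=f(\phi(n)/n)+o(1),
\]
and $\phi(n)/n$ can tend to any point of $[0,2/3]$. For these $n$ we have $\gamma(S_n)\geq\phi(n)/2$ by \cite[Theorem B]{BP}, and $\gamma(S_n)\leq n/6+\phi(n)/2+\nu(n)+1$ by \cite[Proposition 2.5]{EM}. Hence $f(2/3)\geq1/3$ and $f(0)\leq1/6$, so $f$ takes every value in $[1/6,1/3]$.
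\end{proof}

\end{document}
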